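\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TV}{TV}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tol}{\mathrm{tol}}

\title{Multilevel Preconditioning along Field Lines:\\ Anisotropic Diffusion in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strongly anisotropic diffusion tensors whose principal direction varies in space and is unrelated to the mesh, as in fibre composites and magnetized plasmas, are a standard failure case for multilevel solvers. Spectral coarse spaces restore robust iteration counts, but they come without a bound on the work. We construct a multilevel preconditioner for standard conforming finite elements whose condition number grows only linearly with the number of levels and whose cost is nearly linear in the number of unknowns, uniformly in the anisotropy ratio. The mesh is any quasi-uniform simplicial mesh in any dimension. The coefficient enters the cost only through a weighted Poincar\'e constant and the total variation of one strong direction. In this variation a material interface is charged by its area, whatever the size of the jump. The weak part of the tensor may be merely measurable. In two and three dimensions the Poincar\'e constant can be removed for a class of fields that includes examples with closed field lines and with Neumann ends. The method embeds the finite element space into functions on sampled field lines, coarsens only along these lines, and weakens the coupling between lines by a factor of four per level.
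\end{abstract}

\section{Introduction}

This paper is about the cost of solving the sparse symmetric positive definite system
\begin{equation}\label{eq:system}
A\mathbf u=\mathbf g
\end{equation}
that results from a conforming finite element discretization of $-\nabla\cdot(K\nabla u)=g$ in $\Omega\subset\R^d$. The mesh has size $h$ and $N\simeq h^{-d}$ elements. The eigenvalues of $K(x)$ may differ by an arbitrarily large factor, and its eigenvectors may vary in space without regard to the mesh.

Direct solvers are insensitive to $K$, but nested dissection needs $O(N^{3/2})$ operations for $d=2$ and $O(N^2)$ for $d=3$ \cite{George,LRT}. Even with the matrix multiplication exponent $9/4$ of \cite{OpenAI}, these exponents only approach $9/8$ and $3/2$. The diagonally preconditioned conjugate gradient (CG) method needs $O(N^{1+1/d})$ operations when the Poincar\'e constant of the problem is bounded. Reductions to graph Laplacians \cite{BHV,ST} give nearly linear cost for isotropic coefficients, but the anisotropy ratio enters their condition number.

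Multigrid methods with line smoothing converge uniformly when the strong direction follows the mesh \cite{Stevenson,Neuss,BZ}. For a constant direction on unaligned planar grids there is a uniform two-level theory \cite{YXZ}. Variable directions remain a subject of algorithmic research, driven in particular by heat transport in fusion plasmas \cite{WSGT,SAWT}. We know of no solver for them with a proof of nearly linear cost that is uniform in the anisotropy.

Spectral domain decomposition methods \cite{GE,GenEO} obtain robust iteration counts for very general coefficients by putting all troublesome local eigenfunctions into the coarse space; see \cite{Tour} for a recent survey. Al Daas, Grigori, Jolivet and Tournier \cite{AGJT} and Bastian, Scheichl, Seelinger and Strehlow \cite{BSSS} extended them to many levels, the latter with highly heterogeneous, anisotropic materials as the motivation. Two gaps separate this theory from a scalable solver. The condition number bound in \cite{BSSS} is exponential in the number of levels, although the experiments show mild growth. In addition, there is no bound on the size of the coarse problems. Strong anisotropy can produce one small eigenvalue for each field line of width $h$, that is, about $(H/h)^{d-1}$ in a subdomain of diameter $H$. Dense blocks of that size are as expensive as the separators in nested dissection.

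We close both gaps for scalar diffusion, with a different multilevel method. In its simplest form the result is as follows. Let $K$ be positive semi-definite, nonzero and constant on each element. Put
\begin{equation}\label{eq:TV}
\TV(K)=|\partial\Omega|+\sum_{F\text{ interior face}}|F|\,\min\Bigl\{1,\ \bigl|[K/\tr K]_F\bigr|+\bigl|[\log\tr K]_F\bigr|\Bigr\},
\end{equation}
where $[\cdot]_F$ is the jump across $F$. Let $\tau\ge1$ satisfy $\int_\Omega(\tr K)u^2\le\tau^2\int_\Omega K\nabla u\cdot\nabla u$ on the finite element space, and let $\ell=\log_2(\tau/h)$. Then \eqref{eq:system} can be solved to relative energy error $\tol$ in
\begin{equation}\label{eq:headline}
O\Bigl(N\,\ell^{3}\bigl(\ell^2+\tau\TV(K)\bigr)\log(2/\tol)\Bigr)
\end{equation}
expected arithmetic operations, by CG with a preconditioner of condition number $O(\ell)$. Neither the anisotropy ratio nor the orientation of the mesh appears. The full results, Theorems~\ref{thm:kappa} and~\ref{thm:cost}, need bounded variation only for one strong direction. Theorem~\ref{thm:labels} removes $\tau$ for a class of fields that includes closed field lines.

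The construction has three steps. First, the finite element space is embedded into a space of functions on randomly sampled field lines. There the energy is a sum of one-dimensional Laplacians and a bounded local coupling term. Second, each level coarsens the lines by two and \emph{divides the coupling term by four}. This makes the one-dimensional hierarchical splitting almost orthogonal, and two Chebyshev steps per level recover the factor four. Third, neighbouring lines exchange neighbours at a rate controlled by the variation of the field. The coarse matrices therefore stay sparse, and their size halves while the number of visits doubles.

Several ingredients are classical. We use auxiliary spaces \cite{Nep,Xu}, hierarchical bases \cite{Yse} and the algebraic multilevel iteration (AMLI) \cite{AV}, the last in its borderline case. The sampling is a probabilistic version of Smirnov's decomposition of a vector field into curves \cite{Smirnov}. Controlling the separation of trajectories by the integrated variation of the field is an idea from transport theory \cite{CDL}. Following field lines is common in the design of discretizations \cite{HO,CCH}, whereas here the discretization is left unchanged. Treating two parts of an energy at different rates is reminiscent of gradient sliding \cite{Lan}.

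Section~\ref{sec:method} defines the preconditioner and Section~\ref{sec:theory} bounds its condition number. Section~\ref{sec:cost} bounds its cost. Model problems are worked out in Section~\ref{sec:examples}, and Section~\ref{sec:concl} lists what remains open.

\section{Multilevel Preconditioning along Field Lines}\label{sec:method}

\subsection{Setting}

Let $d\ge2$ and $\Lambda\ge4d$. The domain $\Omega\subset(0,1)^d$ has volume at least $1/\Lambda$ and carries a conforming simplicial mesh with $N$ elements. Each element $T$ has diameter at most $h\le1/2$ and contains a ball of radius $h/\Lambda$. Let $V_h$ be the Lagrange space of degree $p\ge1$, with zero values on a union $\Gamma_D$ of boundary faces. The letter $C$ denotes constants that depend only on $d$, $p$ and $\Lambda$.

For a symmetric bilinear form $q$ we write $q[u]=q(u,u)$. Inequalities between symmetric matrices refer to their quadratic forms. Let $K$ be bounded, measurable, symmetric and positive semi-definite. Given an elementwise constant weight $\alpha>0$ and a number $\tau\ge1$, define
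\[
a[u]=\int_\Omega K\nabla u\cdot\nabla u,\qquad \|u\|_\alpha^2=\int_\Omega\alpha u^2,\qquad a_\tau[u]=a[u]+\tau^{-2}\|u\|_\alpha^2 .
\]
The matrices of $a$ and $a_\tau$ are $A$ and $A_\tau$, and they are assumed to be assembled. We precondition $A_\tau$ for an arbitrary $\tau\ge1$. If the weighted Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\|u\|_\alpha^2\le\tau^2a[u]\qquad\forall u\in V_h
\end{equation}
holds, then $A\le A_\tau\le2A$.

\subsection{Strong Directions}

\begin{definition}[Strong direction field]\label{def:field}
A strong direction field consists of a weight $\alpha_T>0$, an index $k_T\in\{1,\dots,d\}$ and a vector $b_T\in\R^d$ on each element, such that $b_T\cdot e_{k_T}=1$, $|b_T|\le\Lambda$, $|K|\le\alpha_T$ on $T$, and
\begin{equation}\label{eq:strong}
\|b\cdot\nabla u\|_\alpha^2\le\Lambda\,a_\tau[u]\qquad\forall u\in V_h .
\end{equation}
A face $F$ is a \emph{wall} if it lies on $\partial\Omega$ or if $\alpha$ or $k$ jumps across it. Put $j_F=1$ for walls and $j_F=|[b]_F|$ for all other faces. The \emph{variation} of the field is $\V=\sum_F|F|j_F$, and we abbreviate $m=h^{1-d}\V$.
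\end{definition}

Note that $\sum_Fj_F\le Cm$. The definition asks nothing of the weak part of $K$. A field can always be read off from an elementwise constant tensor.

\begin{lemma}\label{lem:field}
Let $K$ be constant and nonzero on each element. In expected time $O(N)$ one can compute a strong direction field with $\tr K\le\alpha<2\tr K$, $\ \alpha\,bb^T\le4dK$ and $\V\le C\TV(K)$.
\end{lemma}
\begin{proof}
Let $S=K/\tr K$. Draw $\theta\in[\frac1{2d},\frac1d]$ and $\vartheta\in[0,1)$ uniformly. On each element, let $k$ be the smallest index with $S_{kk}\ge\theta$, put $b=Se_k/S_{kk}$, and let $\alpha$ be the smallest number in $2^{\vartheta+\mathbb Z}$ that is at least $\tr K$. Then $|b|\le2d$. The Cauchy--Schwarz inequality gives $bb^T\le S/S_{kk}\le2dS$, hence $\alpha\,bb^T\le4dK$ and \eqref{eq:strong}.

The index $k$ jumps across $F$ only if $\theta$ separates the two values of some diagonal entry of $S$. This has probability at most $C|[S]_F|$. The weight jumps with probability at most $|[\log_2\tr K]_F|$. On faces that are not walls, $j_F\le C\min\{1,|[S]_F|\}$. Thus $\mathbb E\,\V\le C\TV(K)$. Repeat the draw until $\V$ is at most twice this bound.
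\end{proof}

From now on a strong direction field is fixed.

\subsection{Sampling the Field Lines}

An \emph{entry} is a pair $(T,x)$, where $x$ lies in the relative interior of a face through which $b_T$ points into $T$. A particle at an entry moves with velocity $b_T$ until it reaches a face $F$ of $T$. If $F$ is a wall, it stops. Otherwise let $T'$ be the neighbour, let $\nu$ be the unit normal of $F$ pointing into $T'$, and set
\[
\phi=(b_T\cdot\nu)_+,\qquad \phi'=(b_{T'}\cdot\nu)_+ .
\]
The particle enters $T'$ with probability $\min\{1,\phi'/\phi\}$ and stops otherwise.

Stopped particles are compensated by births. The \emph{birth measure} $\sigma$ on the entries into an element $T'$ through a face $F$ has surface density $\phi'$ if $F$ is a wall, and $(\phi'-\phi)_+$ otherwise. Its total mass is at most $C\V$.

Put $\rho=C_0\log_2(1/h)$, with $C_0$ as in Lemma~\ref{lem:sample}. Start independent particles at the points of a Poisson process with intensity $\rho h^{1-d}\sigma$. Their trajectories are called \emph{lines}. A line $\gamma$ never crosses a wall, so $\alpha$ and $k$ have constant values $\alpha_\gamma$ and $k_\gamma$ along it. We parametrize it by $s=x\cdot e_{k_\gamma}$, so that $\dot\gamma=b$. In particular, a line spends time at most $D$ in any set of diameter $D$.

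Choose $\dim\mathbb P_p$ disjoint small balls in the interior of the reference simplex, such that polynomial interpolation at one point from each ball is uniformly stable. This is possible by continuity. Their images in an element contain balls of radius $2\Delta$, where $\Delta=\delta h$ and $\delta=\delta(d,p,\Lambda)>0$. We call these the \emph{target balls}. The \emph{stations} of a line $\gamma$ are its points $\gamma(i\Delta)$ with $i\in\mathbb Z$, and $i$ is the index of the station. Lines without a station are discarded.

\begin{definition}[Admissible sample]\label{def:adm}
The sample is admissible if
\begin{enumerate}
\item at most $C_1\rho$ lines pass through any element,
\item there are at most $C_1\rho m$ lines, and
\item every target ball contains a station.
\end{enumerate}
\end{definition}

The constant $C_1$ is fixed in Lemma~\ref{lem:sample}. The sample is redrawn until it is admissible, and nothing after this point is random. By the first condition, a ball of radius $Ch$ meets $O(\rho)$ lines and contains $O(\rho)$ stations. Hence there are $O(\rho N)$ stations in total.

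\subsection{Multilevel Construction}

Let $X$ be the space of real functions $f=(f_{\gamma,i})$ on the stations, and let $J:V_h\to X$ be evaluation. Mark one station in each target ball. Let $\mathcal I_Tf\in\mathbb P_p$ interpolate $f$ at the marked stations of $T$. For each Lagrange node $z\notin\Gamma_D$, choose an element $T(z)$ containing $z$ whose weight $\alpha$ is largest. Define $\Pi:X\to V_h$ by $(\Pi f)(z)=(\mathcal I_{T(z)}f)(z)$. Then $\Pi J=I$.

On $X$ we use three forms:
\[
G[f]=\frac{h^{d-2}}{\rho}\sum_\gamma\alpha_\gamma\sum_i(f_{\gamma,i+1}-f_{\gamma,i})^2,\qquad
M[f]=\frac{h^{d-2}}{\rho}\sum_\gamma\alpha_\gamma\sum_if_{\gamma,i}^2,\qquad
W[f]=a_\tau[\Pi f].
\]
Only $W$ couples different lines. It has $O(N)$ nonzero entries and couples only stations at distance at most $3h$. Lemma~\ref{lem:embed} shows that $W\le\omega^2M$ with $\omega^2=C_2\rho\ge1$.

For a power of two $r$, an \emph{$r$-block} is the nonempty set of stations of one line with indices in an interval $[qr,(q+1)r)$, $q\in\mathbb Z$. The \emph{$r$-nodes} are the first stations of the $r$-blocks and the last station of each line. Let $X^{(r)}\subset X$ consist of the functions that are affine in the index between consecutive $r$-nodes of each line. We use its nodal basis.

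Levels are counted from the finest one. Set $L_*=\lceil\log_2(\omega\tau/h)\rceil$, take $1\le L\le L_*$, and put $\eps=1/(4L)$. For $0\le j\le L$ let $r_j$ be the largest power of two not exceeding $\max\{1,\eps2^j/(3\omega)\}$, and define
\begin{equation}\label{eq:levels}
X_j=X^{(r_j)},\qquad \tilde a_j=G+U_j,\qquad U_j=(h/\tau)^2M+4^{-j}W .
\end{equation}
Let $\tilde A_j$ be the matrix of $\tilde a_j$ on $X_j$. We have $X_0=X$ and $r_{j+1}\in\{r_j,2r_j\}$. Moreover $X_j=X_{j+1}\oplus Y_j$, where $Y_j$ is spanned by the nodal basis functions of $X_j$ at the nodes that are not $r_{j+1}$-nodes. There is at most one such node between consecutive $r_{j+1}$-nodes. So the matrix $G_j$ of $G$ on $Y_j$ is diagonal with positive entries. Let $P_j$ and $Q_j$ be the matrices of the inclusions of $X_{j+1}$ and $Y_j$ into $X_j$.

The preconditioner is now defined recursively.
\begin{enumerate}
\item On the coarsest level use one of two options.
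\begin{itemize}
\item \emph{Line solves.} Take $L=L_*$ and $\kappa_L=2$. Let $B_L$ be half the inverse of the matrix of $G+(h/\tau)^2M$ on $X_L$. This matrix is tridiagonal.
\item \emph{Direct solve.} Take any $L\le L_*$, $\kappa_L=1$ and $B_L=\tilde A_L^{-1}$.
\end{itemize}
\item For $j=L-1,\dots,0$, write $\kappa=\kappa_{j+1}$ and set
\begin{align}
\widehat B_{j+1}&=\frac{4\kappa}{(\kappa+1)^2}\Bigl((\kappa+1)B_{j+1}-\kappa B_{j+1}\tilde A_{j+1}B_{j+1}\Bigr),\label{eq:cheb}\\
B_j&=\frac{P_j\widehat B_{j+1}P_j^T+Q_jG_j^{-1}Q_j^T}{4(1+2\eps)},\qquad
\kappa_j=\frac{1+2\eps}{1-\eps}\,\frac{(\kappa+1)^2}{\kappa}.\label{eq:Bj}
\end{align}
\item Set $B=\Pi B_0\Pi^T$.
\end{enumerate}

\begin{remark}
The coarse operators are not Galerkin operators, because of the factor $4^{-j}$ in \eqref{eq:levels}. On an unaligned mesh, a function that is long and thin along a field line can have large energy $W$. Weakening $W$ is what allows such functions to serve as a coarse basis.
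\end{remark}

\section{Convergence Theory}\label{sec:theory}

\subsection{Density of the Lines}

Let $\mu$ be the measure on entries with surface density $|b_T\cdot\nu|$. Let $\mathsf P$ be the substochastic kernel that takes a particle from one entry to the next. The births and stops were chosen so that the lines fill $\Omega$ uniformly on average.

\begin{lemma}[Flux identity]\label{lem:flux}
$\sum_{n\ge0}\sigma\mathsf P^n=\mu$.
\end{lemma}
\begin{proof}
Straight motion across $T$ maps the inflow measure $|b_T\cdot\nu|\,dS$ to the outflow measure $|b_T\cdot\nu|\,dS$, since both are $|b_T|$ times the area of the projection along $b_T$. Exit points on faces of dimension below $d-1$ form a null set. At a face that is not a wall, the continuing particles have density $\min\{\phi,\phi'\}$, and the births supply the remainder of $\phi'$. At a wall the births supply all of $\phi'$. Hence $\mu=\sigma+\mu\mathsf P$, and
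\[
\mu=\sum_{n<n'}\sigma\mathsf P^n+\mu\mathsf P^{n'}\qquad\text{for every }n'.
\]
The finite measures $\mu\mathsf P^{n'}$ decrease to a measure $\mu_\infty$ with $\mu_\infty\mathsf P=\mu_\infty$. Since no mass is lost, a particle continues with probability one from $\mu_\infty$-almost every entry. The bounded function $\varphi(T,x)=x\cdot e_{k_T}$ increases strictly in every step. Thus $\mathsf P\varphi-\varphi$ is positive $\mu_\infty$-almost everywhere, while its integral vanishes by invariance. Therefore $\mu_\infty=0$.
\end{proof}

\begin{lemma}\label{lem:sample}
There are $C_0$ and $C_1$, depending only on $d$, $p$ and $\Lambda$, such that the sample is admissible with probability at least $3/4$. An admissible sample is found in expected time $O(\rho N)$.
\end{lemma}
\begin{proof}
The trajectories form a Poisson process, so the number of them with a given property is a Poisson variable. By Lemma~\ref{lem:flux}, the expected number of visits to a set $E$ of entries is $\rho h^{1-d}\mu(E)$. In particular, the number of lines through a given element has mean at most $C\rho$. The expected total number of steps is $O(\rho N)$, so almost surely every line has finitely many pieces.

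A target ball in $T$ contains a disc $Z$ of radius $\Delta$ in a hyperplane $x\cdot e_{k_T}=i\Delta$. A line crosses $Z$ at most once. The flux of $b_T$ through $Z$ is $|Z|$, because $b_T\cdot e_{k_T}=1$. So the number of stations in $Z$ is Poisson with mean $\rho h^{1-d}|Z|\ge\rho/C$.

There are $O(h^{-d})$ elements and target balls. For large $C_1$ and $C_0$, Poisson tail bounds and a union bound give conditions 1 and 3 with probability at least $7/8$. The expected number of lines is at most $C\rho m$, so Markov's inequality gives condition 2 with probability at least $7/8$. Drawing and testing one sample takes expected time $O(\rho N)$, and the trials are independent.
\end{proof}

\subsection{The Auxiliary Space}

\begin{lemma}\label{lem:embed}
For an admissible sample, $W\le C_2\rho M$, and
\begin{equation}\label{eq:aux}
C^{-1}A_\tau^{-1}\le\Pi\tilde A_0^{-1}\Pi^T\le A_\tau^{-1}.
\end{equation}
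\end{lemma}
\begin{proof}
We have $|K|\le\alpha$ and $\tau\ge h$, so inverse estimates give
\[
W[f]\le Ch^{d-2}\sum_T\alpha_T\sum_{z\in T}|(\Pi f)(z)|^2 .
\]
For $z\in T\setminus\Gamma_D$ we have $\alpha_T\le\alpha_{T(z)}$. Also $|(\Pi f)(z)|$ is at most $C$ times the largest value of $|f|$ at the marked stations of $T(z)$. These stations lie on lines of weight $\alpha_{T(z)}$, and each is used a bounded number of times. Hence $W\le C_2\rho M$.

Let $u\in V_h$. Along a line, $\frac{d}{ds}u(\gamma(s))=b\cdot\nabla u$. At most $C_1\rho$ lines pass through $T$, each for a time at most $h$. By the Cauchy--Schwarz inequality,
\[
G[Ju]\le\frac{h^{d-2}}{\rho}\,\Delta\sum_T C_1\rho h\,\alpha_T\max_T|b_T\cdot\nabla u|^2\le C\|b\cdot\nabla u\|_\alpha^2 .
\]
The last step uses that $b_T\cdot\nabla u$ is a polynomial on $T$. Counting stations in the same way gives $M[Ju]\le Ch^{-2}\|u\|_\alpha^2$. Finally $W[Ju]=a_\tau[u]$. With \eqref{eq:strong} we obtain
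\[
\tilde a_0[Ju]\le Ca_\tau[u],\qquad\text{and by definition}\qquad a_\tau[\Pi f]\le\tilde a_0[f].
\]
For a functional $g$ on $V_h$,
\[
\langle g,\Pi\tilde A_0^{-1}\Pi^Tg\rangle=\sup_{f\ne0}\frac{\langle g,\Pi f\rangle^2}{\tilde a_0[f]} .
\]
The second inequality above bounds this by $\langle g,A_\tau^{-1}g\rangle$. Taking $f=Ju$ and using the first gives the lower bound.
\end{proof}

\subsection{Multilevel Stability}

\begin{lemma}[Levelwise splitting]\label{lem:split}
Let $0\le j<L$ and $f=f_c+f_d$ with $f_c\in X_{j+1}$ and $f_d\in Y_j$. Then
\[
(1-\eps)\bigl(\tilde a_{j+1}[f_c]+G[f_d]\bigr)\le\tilde a_j[f]\le4(1+2\eps)\bigl(\tilde a_{j+1}[f_c]+G[f_d]\bigr).
\]
\end{lemma}
\begin{proof}
Write $r=r_{j+1}$ and $U=U_{j+1}$. Between consecutive $r$-nodes, $f_c$ has constant increments and the increments of $f_d$ sum to zero. Hence $G(f_c,f_d)=0$. Consecutive $r$-nodes are at most $r$ steps apart and $f_d$ vanishes at them, so $M[f_d]\le r^2G[f_d]$.

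Since $j+1\le L_*$, we have $h/\tau\le2\omega2^{-j-1}$, and therefore $U\le5\omega^24^{-j-1}M$. If $r=1$, then $f_d=0$. Otherwise $r\le\eps2^{j+1}/(3\omega)$. In both cases $U[f_d]\le\eps^2G[f_d]$. Consequently
\[
2|U(f_c,f_d)|\le2\eps\,U[f_c]^{1/2}G[f_d]^{1/2}\le\eps\bigl(U[f_c]+G[f_d]\bigr).
\]
Now expand
\[
\tilde a_{j+1}[f]=\tilde a_{j+1}[f_c]+G[f_d]+2U(f_c,f_d)+U[f_d].
\]
It lies between $1-\eps$ and $1+\eps+\eps^2\le1+2\eps$ times $\tilde a_{j+1}[f_c]+G[f_d]$. The claim follows from $\tilde a_{j+1}\le\tilde a_j\le4\tilde a_{j+1}$.
\end{proof}

\begin{theorem}[Condition number]\label{thm:kappa}
With either coarsest solver, $B$ is symmetric positive definite and
\[
\frac1{CL}A_\tau^{-1}\le B\le A_\tau^{-1}.
\]
If \eqref{eq:poincare} holds, then $\kappa(BA)\le CL$.
\end{theorem}
\begin{proof}
We show by downward induction that
\begin{equation}\label{eq:induction}
\kappa_j^{-1}\tilde A_j^{-1}\le B_j\le\tilde A_j^{-1}.
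\end{equation}
For $j=L$ and a direct solve this is trivial. For line solves, $4^{-L}W\le(h/\tau)^2M$ by the choice of $L_*$. So $\tilde a_L$ lies between one and two times $G+(h/\tau)^2M$, which gives \eqref{eq:induction}.

Assume \eqref{eq:induction} on level $j+1$ and write $\kappa=\kappa_{j+1}$. The concave polynomial
\[
t\mapsto\frac{4\kappa}{(\kappa+1)^2}\bigl((\kappa+1)t-\kappa t^2\bigr)
\]
has maximum $1$ and takes the value $\xi=4\kappa/(\kappa+1)^2$ at $t=1/\kappa$ and $t=1$. By \eqref{eq:cheb}, therefore, $\xi\tilde A_{j+1}^{-1}\le\widehat B_{j+1}\le\tilde A_{j+1}^{-1}$.

Let $D$ be the matrix of the form $f\mapsto\tilde a_{j+1}[f_c]+G[f_d]$ on $X_j$. Then
\[
D^{-1}=P_j\tilde A_{j+1}^{-1}P_j^T+Q_jG_j^{-1}Q_j^T ,
\]
so $\xi D^{-1}\le4(1+2\eps)B_j\le D^{-1}$. Lemma~\ref{lem:split} gives
\[
(1-\eps)\tilde A_j^{-1}\le D^{-1}\le4(1+2\eps)\tilde A_j^{-1}.
\]
Together these prove \eqref{eq:induction} with $\kappa_j$ from \eqref{eq:Bj}.

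Since $\eps=1/(4L)\le1/4$, we have $(1+2\eps)/(1-\eps)\le1+1/L$. Hence
\[
\kappa_j\le(1+1/L)(\kappa_{j+1}+3),\qquad\text{and so}\qquad\kappa_0\le e\,(2+3L).
\]
Combine \eqref{eq:induction} for $j=0$ with \eqref{eq:aux}.
\end{proof}

A few floating inclusions of high conductivity can make the constant in \eqref{eq:poincare} large. As in spectral domain decomposition, a coarse space removes the responsible modes.

\begin{corollary}\label{cor:coarse}
Let $a$ be positive definite. Let $V_H\subset V_h$ have inclusion matrix $R_H^T$, and put $A_H=R_HAR_H^T$. Suppose that $\min_{u_H\in V_H}a_\tau[u-u_H]\le C_H\,a[u]$ for all $u\in V_h$. Then
\[
\kappa\bigl((B+R_H^TA_H^{-1}R_H)A\bigr)\le C(1+C_H)L .
\]
The hypothesis holds with $C_H=2$ if $V_H$ contains the eigenfunctions of $a$, relative to $\|\cdot\|_\alpha^2$, with eigenvalue below $\tau^{-2}$.
\end{corollary}
\begin{proof}
Both terms of the preconditioner are bounded by $A^{-1}$. For the lower bound write $u=u_H+w$ with the minimizing $u_H$. Then $a[u_H]\le2(1+C_H)a[u]$ and $\langle B^{-1}w,w\rangle\le CL\,C_H\,a[u]$. The sum of these two terms bounds the quadratic form of the inverse preconditioner at $u$. The last statement follows by expansion in eigenfunctions.
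\end{proof}

\section{Implementation and Cost}\label{sec:cost}

We count operations in exact real arithmetic, including floors, logarithms, powers and draws of uniform random numbers.

\subsection{Sparsity of the Coarse Matrices}

Call two $r$-blocks \emph{close} if they contain stations at distance at most $3h$. A long block could in principle be close to many others. The next lemma shows that the variation of the field pays for every change of neighbours.

\begin{lemma}\label{lem:sparse}
For an admissible sample and every $r$, there are at most $C\rho^2(N/r+m)$ pairs of close $r$-blocks. The same bound holds for $\dim X^{(r)}$ and for the number of nonzero entries of the matrices of $G$, $M$ and $W$ on $X^{(r)}$.
\end{lemma}
\begin{proof}
A line with $n$ stations has at most $n/r+2$ blocks. So the number of blocks is $n_r\le C\rho(N/r+m)$, and $\dim X^{(r)}\le2n_r$. The matrices of $G$ and $M$ are tridiagonal. On a block, a function in $X^{(r)}$ depends on at most two nodal values. Each pair of close blocks thus accounts for a bounded number of entries of $W$, and it suffices to count these pairs.

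Put $R=3+3\Lambda$ and
\[
\mathrm{osc}(x)=\sum_{F:\ \mathrm{dist}(x,F)\le3Rh}j_F .
\]
Let $x\in\overline T$ and $x'\in\overline{T'}$ with $|x-x'|\le2Rh$. Join nearby interior points of $T$ and $T'$ by a segment that avoids all faces of dimension below $d-1$. If the segment meets a wall, then $\mathrm{osc}(x)\ge1$. Otherwise $k_T=k_{T'}$, and telescoping gives $|b_T-b_{T'}|\le\mathrm{osc}(x)$. In either case
\begin{equation}\label{eq:osc}
|b_T-b_{T'}|\le2\Lambda\,\mathrm{osc}(x).
\end{equation}

Consider close blocks $I\subset\gamma$ and $I'\subset\gamma'$. Fix stations $y=\gamma(s)\in I$ and $y'=\gamma'(s')\in I'$ with $|y-y'|\le3h$. We distinguish three cases.

\emph{Case 1: the first station of one block is within $2Rh$ of a station of the other.} A ball of radius $2Rh$ contains $O(\rho)$ stations, so there are at most $C\rho n_r$ such pairs.

\emph{Case 2: $\mathrm{osc}(y)\ge1$ or $\mathrm{osc}(y')\ge1$.} The sum of $\mathrm{osc}$ over all stations is at most $C\rho\sum_Fj_F\le C\rho m$. Each station has $O(\rho)$ others within $3h$, so there are at most $C\rho^2m$ such pairs.

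\emph{Case 3: all remaining pairs.} Here $k_\gamma=k_{\gamma'}$, so $|s-s'|\le3h$. We may assume $s\le s'$. If $I'$ began after time $s$, its first station would be within $3\Lambda h+3h=Rh$ of $y$, which is Case 1. So $\gamma'(s)$ is a station of $I'$, and $|\gamma(s)-\gamma'(s)|\le Rh$.

Let $s_*\le s$ be the later of the starting times of $I$ and $I'$. Since Case 1 is excluded, $|\gamma(s_*)-\gamma'(s_*)|>2Rh$. Let $t_0\in[s_*,s]$ be the last time at which the distance equals $2Rh$. On $[t_0,s]$ the distance is at most $2Rh$, and \eqref{eq:osc} gives
\begin{equation}\label{eq:drift}
Rh\le\int_{t_0}^s|\dot\gamma-\dot\gamma'|\,dt\le2\Lambda\int_{t_0}^s\mathrm{osc}(\gamma(t))\,dt .
\end{equation}
The interval $[t_0,s]$ lies in the time spans of both blocks. For fixed $\gamma$ and $\gamma'$, different pairs of blocks therefore give disjoint intervals. For fixed $\gamma$ and $t$, only $O(\rho)$ lines $\gamma'$ come within $2Rh$ of $\gamma(t)$. Summing \eqref{eq:drift} bounds the number of pairs in Case 3 by
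\[
\frac{C\rho}{h}\sum_\gamma\int\mathrm{osc}(\gamma(t))\,dt\le\frac{C\rho}{h}\sum_Fj_F\,C\rho h\le C\rho^2m .
\]
Here we used that $O(\rho)$ lines come within $3Rh$ of a face, each for a time $O(h)$.
\end{proof}

\subsection{Total Cost}

\begin{theorem}[Nearly linear cost]\label{thm:cost}
Let $\ell=\log_2(\tau/h)$ and use line solves on the coarsest level. Then $B$ is constructed in expected time $O(N\ell^2)$, and one application costs
\[
O\bigl(N\ell^{5/2}(\ell^2+\tau\V)\bigr)
\]
operations. If \eqref{eq:poincare} holds, then CG preconditioned with $B$ reduces the energy norm of the error in \eqref{eq:system} by a factor $\tol\in(0,1)$ in
\[
O\bigl(N\ell^{3}(\ell^2+\tau\V)\log(2/\tol)\bigr)
\]
operations. The implied constants depend only on $d$, $p$ and $\Lambda$.
\end{theorem}
\begin{proof}
We have $\rho\le C\ell$, $\omega\le C\ell^{1/2}$ and $L\le C\ell$. Sampling costs $O(\rho N)$ in expectation. On each level, each of the $O(N)$ entries of $W$ contributes to at most four entries of $\tilde A_j$, and duplicates are merged by bucket sorting. The matrices of $G$ and $M$ and the transfers take $O(\rho N)$ operations per level. So the setup costs $O(\rho NL)$.

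An application of $B_j$ needs two applications of $B_{j+1}$. By Lemma~\ref{lem:sparse} it needs $O(\rho^2(N/r_j+m))$ further operations, and this also covers the tridiagonal solves for $j=L$. Level $j$ is visited $2^j$ times, and $r_j\ge\eps2^j/(6\omega)$. The total is at most
\begin{equation}\label{eq:work}
C\rho^2\sum_{j=0}^L2^j\Bigl(\frac N{r_j}+m\Bigr)\le C\rho^2\bigl(\omega L^2N+2^Lm\bigr).
\end{equation}
Since $2^L\le2\omega\tau/h$ and $m/h=h^{-d}\V\le CN\V$, this is the stated cost. By Theorem~\ref{thm:kappa}, CG needs $O(\ell^{1/2}\log(2/\tol))$ iterations.
\end{proof}

Lemma~\ref{lem:field} and Theorem~\ref{thm:cost}, with $\tau$ replaced by $\sqrt2\,\tau$, give \eqref{eq:headline}. For a field that changes completely from one element to the next, $\V$ is of order $1/h$. The bound then returns, up to logarithms, to that of diagonally preconditioned CG.

\subsection{Closed Field Lines and Neumann Ends}

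If the field lines do not reach $\Gamma_D$, the constant in \eqref{eq:poincare} can grow with the anisotropy ratio. In that case we stop coarsening earlier and solve directly. This is cheap when the lines can be labelled by $d-1$ coordinates.

\begin{definition}[Labels]\label{def:labels}
A labelling is a $\Lambda$-Lipschitz map $\Psi:\overline\Omega\to[-\Lambda,\Lambda]^{d-1}$ such that
\begin{enumerate}
\item $\Psi$ varies by at most $\Lambda h$ along every possible particle trajectory, and
\item $\sigma(\{(T,x):\Psi(x)\in Q\})\le\Lambda h^{d-1}$ for every cube $Q\subset\R^{d-1}$ of side $h$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:labels}
Let $d\in\{2,3\}$, let a labelling be given, and let $\tau\ge1$ be any number for which \eqref{eq:poincare} holds. Put $\ell_0=\log_2(1/h)$. Take $L=\lceil\log_2(\omega/h)\rceil$ and a direct coarsest solve. Then $\kappa(BA)\le C\ell_0$. The setup can be done in expected time $O(N\ell_0^6)$, and one application of $B$ costs $O\bigl(N\ell_0^{5/2}(\ell_0^3+\V)\bigr)$ operations. None of these bounds depends on $\tau$.
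\end{theorem}
\begin{proof}
Since $\tau\ge1$, we have $L\le L_*$, and Theorem~\ref{thm:kappa} gives the condition number.

Cover the range of $\Psi$ by a grid of cubes of side $5\Lambda h$. Assign each line to the cube that contains the label of its birth point. The number of lines in a cube is Poisson with mean at most $C\rho$. For $C_0$ large, with probability at least $7/8$ every cube holds $O(\rho)$ lines. We add this to the admissibility test.

A line has $O(1/h)$ stations and $r_L\ge\eps/(6h)$, so it has $O(L)$ nodes on level $L$. Each cube therefore holds at most $q=C\ell_0^2$ unknowns of $\tilde A_L$. Two coupled lines have stations at distance at most $3h$, so their birth labels differ by at most $5\Lambda h$. Thus $\tilde A_L$ couples only adjacent cubes of a $(d-1)$-dimensional grid with $n=O(1/h)$ cubes per side.

For $d=2$ the matrix is block tridiagonal. It is factorized in $O(q^3n)$ operations, and a solve takes $O(q^2n)$. For $d=3$, nested dissection on an $n\times n$ grid \cite{George} takes $O(q^3n^3)$ operations for the factorization and $O(q^2n^2\log n)$ for a solve. In both cases the factorization costs $O(N\ell_0^6)$, and the $2^L\le2\omega/h$ solves cost $O(N\ell_0^{11/2})$. The remaining work is bounded by \eqref{eq:work}.
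\end{proof}

\section{Model Problems}\label{sec:examples}

In all examples, $K'$ is an arbitrary measurable symmetric tensor with $0\le K'\le I$. The usual anisotropic model is $K'=\eta I$ with $\eta\to0$. All bounds are uniform in $K'$ and hold on every mesh allowed in Section~\ref{sec:method}. Costs are stated for a fixed error reduction.

\subsection{Curved Open Field Lines}

Let $K=\beta\beta^T+K'$, where $\beta$ is a Lipschitz unit vector field, and let $\Gamma_D=\partial\Omega$. Assume that the field lines are open, in the sense that $\beta\cdot\nabla\varphi\ge1$ for some Lipschitz function $\varphi$. With $\lambda=1+\|\nabla\cdot\beta\|_\infty$,
\[
\int_\Omega e^{\lambda\varphi}u^2\le\int_\Omega\nabla\cdot(e^{\lambda\varphi}\beta)\,u^2=-2\int_\Omega e^{\lambda\varphi}u\,\beta\cdot\nabla u .
\]
Hence $\|u\|_{L^2}\le c\|\beta\cdot\nabla u\|_{L^2}$, where $c$ depends only on $\beta$ and $\varphi$. So \eqref{eq:poincare} holds with $\alpha=2$ and $\tau=O(1)$.

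Let $\beta_T$ be the value of $\beta$ at the barycentre of $T$. Take $k$ and $b$ from Lemma~\ref{lem:field}, applied to $\beta_T\beta_T^T$. Replacing $\beta$ by $\beta_T$ changes $\beta\cdot\nabla u$ by $O(h\|\nabla u\|_{L^2})=O(\|u\|_{L^2})$ in $L^2$. Thus \eqref{eq:strong} holds with a constant that depends on $\beta$ and $\varphi$, and $\V=O(1)$. The problem is solved in $O(N\log^5N)$ operations in every dimension.

\subsection{Laminates}

Let $(0,1)^3$ be divided into $P$ horizontal plies that are resolved by the mesh, with Dirichlet conditions on the four vertical sides. In ply $i$ let $K=\alpha_i(\beta_i\beta_i^T+K')$, where $\alpha_i>0$ and the horizontal unit vector $\beta_i$ are arbitrary.

Take $\alpha=2\alpha_i$ in ply $i$, let $k$ index a component of $\beta_i$ of largest modulus, and rescale $\beta_i$ to obtain $b$. Only the ply interfaces and $\partial\Omega$ contribute to the variation, so $\V\le P+5$. The one-dimensional Poincar\'e inequality along the fibres of each ply gives \eqref{eq:poincare} with $\tau=O(1)$. The cost is $O(N\log^3N\,(\log^2N+P))$, whatever the fibre angles, the anisotropy and the contrast between the plies.

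\subsection{Neumann Ends and Circles}

In this subsection $\Gamma_D$ is arbitrary, provided $a$ is positive definite. We take $\alpha=2$ and choose $k$ and $b$ from $\beta$ as for laminates.

First let $\Omega$ be convex, $d\in\{2,3\}$ and $K=\beta\beta^T+K'$ with a constant unit vector $\beta$. Births occur only on the inflow boundary. Projection along $\beta$ onto the hyperplane $x\cdot e_k=0$ is a labelling, and Theorem~\ref{thm:labels} applies with $\V=|\partial\Omega|$.

Next let $\Omega=(0,1)^2$ with centre $x_0$. On $T$ let $K=\beta_T\beta_T^T+K'$, where $\beta_T$ is a unit vector orthogonal to $x_T-x_0$ and $x_T$ is the barycentre. The interior walls lie within $O(h)$ of the diagonals. Every other interior face at distance $R$ from $x_0$ has $j_F\le Ch/(R+h)$. Hence $\V=O(1)$.

The map $\Psi(x)=|x-x_0|$ is a labelling, for a suitable constant $\Lambda$. Along a trajectory, $|\frac d{ds}\Psi^2|=2|b_T\cdot(x-x_T)|\le Ch$, and the duration is at most $2\max\Psi$. So $\Psi$ varies by $O(h)$. A ring $R\le\Psi\le R+h$ meets $O(1)$ interior walls and $O(1+R/h)$ other faces, which together carry birth measure $O(h)$. On $\partial\Omega$ the birth density is at most $C(|\partial_t\Psi|+h)$, where $\partial_t$ is the tangential derivative. Since $\Psi$ has eight monotone pieces on $\partial\Omega$, the boundary also contributes $O(h)$.

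Both problems are therefore solved in $O(N\log^6N)$ operations, uniformly as $\eta\to0$.

\section{Conclusions}\label{sec:concl}

Standard finite element systems for anisotropic diffusion can be solved in nearly linear time, uniformly in the anisotropy ratio and without aligning the mesh. It suffices that one strong direction has bounded variation and that either the weighted Poincar\'e constant is bounded or, for $d\le3$, the field lines can be labelled. The condition number grows linearly with the number of levels, and the size of every coarse problem is known in advance.

Several questions remain open. The preconditioner differs from that of \cite{BSSS}, and our analysis does not improve the bound for their method. Ours is a W-cycle, so it visits the coarsest level about $\tau/h$ times with line solves, which limits its parallel efficiency. For recurrent fields without labels, such as chaotic magnetic fields, the factor $\tau$ remains. Graded meshes, discontinuous Galerkin methods and anisotropic elasticity are not covered. Finally, the analysis assumes exact arithmetic, the logarithmic factors have not been optimized, and the method has not been tested numerically.

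\end{document}
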